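\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Blg}{\mathcal{B}}
\newcommand{\Clg}{\mathcal{C}}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\textup{id}}
\newcommand{\Tr}{\textup{Tr}}
\numberwithin{equation}{section}

\title[Idempotent states on finite quantum groups]{A short proof of the
Franz--Skalski theorem on idempotent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite quantum group, idempotent state, quantum hypergroup,
support projection}

\begin{document}

\begin{abstract}
\noindent A short self-contained proof is given that each idempotent state on a
finite quantum group is, canonically, the Haar state of a finite quantum
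subhypergroup. All the hypergroup axioms, including those for the counit and the
antipode, are derived from one identity satisfied by the support projection of
the state. Neither duality nor the trace property of the Haar state is used.
\end{abstract}

\maketitle

A probability measure on a compact group which equals its own convolution square
is the Haar measure of a closed subgroup. This is the theorem of Kawada and It\^o
(\cite{KI}). A.\,Pal found that it breaks down already for the quantum group of
Kac and Paljutkin (\cite{Pal}). U.\,Franz and A.\,Skalski then showed that in
finite dimensions it can be repaired by admitting coproducts which are not
multiplicative (\cite[Theorem 4.4]{FS1}): \emph{each idempotent state $\phi$ on a
finite quantum group $\Alg$ is the Haar state of a quantum subhypergroup, through
which all other such realisations of $\phi$ factor}. The purpose of this note is
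to give a short proof of their theorem.

The hypergroup in question is a corner $p\Alg p$, and it has been approached in
several ways. In \cite{FS1} the state $\phi$ is first shown to be a group-like
projection in the dual of $\Alg$. The Fourier theory of M.\,Landstad and
A.\,Van Daele (\cite{LVD}) turns it into a group-like projection $p\in\Alg$ with
$\phi=h(p\,\cdot\,p)/h(p)$, where $h$ is the Haar state, and the hypergroup axioms
are then deduced from the properties of $h$. A quicker way to the same formula
appears in \cite[Section 3]{FS2}. It combines a convolution identity with the
trace property of $h$ and the multiplicative unitary, and the hypergroup structure
still has to be supplied by \cite{LVD}. Closest to the present note are two papers
which start, as we do, from the support projection of $\phi$. P.\,Kasprzak and
P.\,So{\l}tan show in \cite[Section 4]{KS} that the support of a normal idempotent
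state on a locally compact quantum group is group-like. They rely on the invariance
of $\phi$ under the antipode and on the strong invariance of the Haar weight.
Together with F.\,Khosravi they equip the corner with a coproduct and an invariant
state for a wide class of quantum semigroups (\cite[Section 4]{KKS}). The objects
obtained there carry no counit and no antipode, so that result alone does not
yield the theorem above.

Our proof rests on three shortcuts. Write $R=(\id\ot\phi)\Com$ and let $p$ be the
support of $\phi$. First, a single mean square computation with the state
$h\ot\phi$ gives
\[ \Com(x)(1\ot p)=x\ot p,\qquad x\in R(\Alg), \]
and applying the counit to this identity gives the invariance of $\phi$ on the
corner. Second, $p$ itself lies in $R(\Alg)$, because $R(p)\geq p$ and $R$
preserves $h$. So $p$ is group-like by the same identity, with no prior
information about the antipode. Third, the antipode axiom follows in two lines
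from the invariance of $\phi$, so that $\phi$ never has to be expressed through
$h$. As a result we need no dual quantum group, Fourier transform, multiplicative
unitary or conditional expectation. We also do not use that $h$ is a trace, that
$S^2=\id$, or that $\phi\circ S=\phi$.

The intermediate statements are known, and what is offered here is the shorter
route through them. The mean square device goes back to Van Daele's construction
of the Haar state (\cite[Lemma 2.2]{VD1}) and is used also in \cite{FS2},
\cite{KS} and \cite{KKS}. The displayed identity appears in \cite[Lemma 4.4]{KS},
where it is obtained from the fact that $R$ is a conditional expectation. The
equality $R(p)=p$ is contained in \cite[Theorem 4.8]{KS}, as a consequence of the
group-like property rather than as its source. Lemma \ref{anti} is a variant of a
remark following Proposition 1.6 of \cite{LVD}, and formula \eqref{hopf} adapts
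the standard proof of the strong invariance of integrals on Hopf algebras (see
\cite{VD3}).

The note is arranged as follows. Section \ref{defs} fixes the terminology. Section
\ref{support} contains three lemmas on the support projection, and Section
\ref{mainsec} deduces the theorem from them. Section \ref{examples} illustrates
the construction for function algebras and group algebras. All algebras are
complex and finite-dimensional, and we use the Sweedler notation
$\Com(a)=\sum a_{(1)}\ot a_{(2)}$.

\section{Definitions and notation}\label{defs}

The notions below are those of \cite[Section 1]{FS1}, written out in the
finite-dimensional case.

\subsection*{Finite quantum groups and hypergroups}

\begin{deft}
A \emph{finite quantum group} is a finite-dimensional $C^*$-algebra $\Alg$ with a
Hopf $^*$-algebra structure $(\Com,\Cou,S)$ and a faithful state $h$, the
\emph{Haar state}, satisfying $(h\ot\id)\Com=(\id\ot h)\Com=h(\cdot)1$.
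\end{deft}

Thus $\Com:\Alg\to\Alg\ot\Alg$ is a coassociative unital $^*$-homomorphism, $\Cou$
is a character with $(\Cou\ot\id)\Com=(\id\ot\Cou)\Com=\id$, and $S$ is an
antimultiplicative linear bijection with
\begin{equation}\label{S}
\sum S(a_{(1)})a_{(2)}=\Cou(a)1=\sum a_{(1)}S(a_{(2)}),\qquad a\in\Alg.
\end{equation}
As in \cite{FS1}, the Haar state is a part of the definition. Its existence in fact
follows from the other requirements (\cite{VD2}).

The next notion is due to L.\,Delvaux and A.\,Van Daele (\cite{DVD}).

\begin{deft}\label{hyper}
A \emph{finite quantum hypergroup} is a finite-dimensional $C^*$-algebra $\Blg$
equipped with
\begin{enumerate}
\item[(i)] a coassociative $^*$-preserving linear map
$\Com_\Blg:\Blg\to\Blg\ot\Blg$;
\item[(ii)] a character $\Cou_\Blg$ such that
$(\Cou_\Blg\ot\id)\Com_\Blg=(\id\ot\Cou_\Blg)\Com_\Blg=\id$;
\item[(iii)] a faithful state $h_\Blg$, the \emph{Haar state}, such that
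\[ (h_\Blg\ot\id)\Com_\Blg=(\id\ot h_\Blg)\Com_\Blg=h_\Blg(\cdot)1_\Blg; \]
\item[(iv)] an antimultiplicative linear bijection $S_\Blg:\Blg\to\Blg$ such that
for $a,b\in\Blg$
\[ S_\Blg\big((\id\ot h_\Blg)(\Com_\Blg(a)(1_\Blg\ot b))\big)
   =(\id\ot h_\Blg)\big((1_\Blg\ot a)\Com_\Blg(b)\big). \]
\end{enumerate}
\end{deft}

\subsection*{Idempotent states and quantum subhypergroups}

A state $\phi$ on a finite quantum group $\Alg$ is \emph{idempotent} if
$(\phi\ot\phi)\Com=\phi$.

\begin{deft}
A \emph{quantum subhypergroup} of $\Alg$ is a pair $(\Blg,\pi)$, where $\Blg$ is a
finite quantum hypergroup and $\pi:\Alg\to\Blg$ is a unital completely positive
surjection with $\Com_\Blg\circ\pi=(\pi\ot\pi)\Com$. It is a \emph{quantum
subgroup} if $\Blg$ is a finite quantum group and $\pi$ is a $^*$-homomorphism.
\end{deft}

\begin{deft}\label{canon}
A state $\phi$ on $\Alg$ is \emph{canonically the Haar state} of a quantum
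subhypergroup $(\Blg,\pi)$ if $\phi=h_\Blg\circ\pi$ and, for each quantum
subhypergroup $(\Clg,\sigma)$ with $\phi=h_\Clg\circ\sigma$, there is exactly one
map $\theta:\Blg\to\Clg$ such that $\sigma=\theta\circ\pi$.
\end{deft}

\subsection*{Support projections}

A state $\psi$ on a direct sum of matrix algebras has the form
$\psi=\Tr(\rho\,\cdot)$ with $\rho\geq0$. Its \emph{support} is the range
projection $s$ of $\rho$. For every element $a$ we have
\begin{equation}\label{supp}
\psi(sa)=\psi(as)=\psi(a),\qquad\qquad \psi(a^*a)=0\iff as=0,
\end{equation}
the second statement because $\psi(a^*a)=\Tr(a\rho a^*)$. A faithful state has
support $1$. Since densities multiply, the support of a tensor product of two
states is the tensor product of their supports.

\section{The support of an idempotent state}\label{support}

Throughout this section $\Alg$ is a finite quantum group, $\phi$ is an idempotent
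state on $\Alg$, and $p$ is the support of $\phi$. Put
\[ R=(\id\ot\phi)\Com,\qquad L=(\phi\ot\id)\Com. \]
The map $R$ is positive and satisfies
\[ R\circ R=R,\qquad h\circ R=h,\qquad \Cou\circ R=\phi. \]
The first equality comes from coassociativity and the idempotency of $\phi$, the
other two from the defining properties of $h$ and $\Cou$.

\begin{lem}\label{key}
Let $a\in\Alg$ and $x=R(a)$. Then
\begin{equation}\label{keyeq}
\Com(x)(1\ot p)=x\ot p.
\end{equation}
In particular
\begin{equation}\label{inv}
R(a)p=\phi(a)p.
\end{equation}
\end{lem}

\begin{proof}
Put $y=\Com(x)-x\ot1$. As $R(x)=x$,
\[ (\id\ot\phi)(y^*y)=R(x^*x)-R(x)^*x-x^*R(x)+x^*x=R(x^*x)-x^*x. \]
Hence $(h\ot\phi)(y^*y)=0$. The support of $h\ot\phi$ is $1\ot p$, so
$y(1\ot p)=0$ by \eqref{supp}. This is \eqref{keyeq}. Applying $\Cou\ot\id$ to it
gives $xp=\Cou(x)p=\phi(a)p$.
\end{proof}

\begin{lem}\label{group}
We have $\Cou(p)=1$ and $\Com(p)(1\ot p)=p\ot p$.
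\end{lem}

\begin{proof}
By \eqref{inv} and its adjoint, $R(p)p=p=pR(p)$. Therefore
\[ R(p)-p=(1-p)R(p)(1-p)\geq0. \]
The faithful state $h$ vanishes on this element, so $R(p)=p$. Thus
$\Cou(p)=\Cou(R(p))=\phi(p)=1$, and \eqref{keyeq} holds with $x=p$.
\end{proof}

The two proofs above remain valid, with the same $h$, $\Cou$, $\phi$ and $p$, when
$\Com$ is composed with the tensor flip. So we also have
\begin{equation}\label{mirror}
L(a)p=\phi(a)p\quad(a\in\Alg),\qquad\qquad \Com(p)(p\ot1)=p\ot p.
\end{equation}

\begin{lem}\label{anti}
The antipode maps $p\Alg p$ onto itself, and $S(p)=p$.
\end{lem}

\begin{proof}
Apply the map $a\ot b\mapsto S(a)b$ to $\Com(p)(1\ot p)=p\ot p$, and the map
$a\ot b\mapsto aS(b)$ to $(p\ot1)\Com(p)=p\ot p$, which is the adjoint of the last
equality in \eqref{mirror}. By \eqref{S} and $\Cou(p)=1$ we get $S(p)p=p=pS(p)$.
Hence each $b\in p\Alg p$ satisfies
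\[ b=S(p)\,b\,S(p)=S\big(pS^{-1}(b)p\big). \]
So $p\Alg p\subseteq S(p\Alg p)$, and the two spaces have the same dimension.
They are therefore equal, and then $S(p)=S(p)p=p$.
\end{proof}

\section{Idempotent states are Haar states of quantum subhypergroups}
\label{mainsec}

We can now prove the theorem of Franz and Skalski.

\begin{tw}\label{main}
Suppose that $\phi$ is an idempotent state, with support $p$, on a finite quantum
group $\Alg$. Put $\Blg=p\Alg p$ and $\pi(a)=pap$ for $a\in\Alg$. Define
$\Com_\Blg$, $\Cou_\Blg$, $h_\Blg$ and $S_\Blg$ as the restrictions to $\Blg$ of
$(\pi\ot\pi)\Com$, $\Cou$, $\phi$ and $S$. Then $(\Blg,\pi)$ is a quantum
subhypergroup of $\Alg$, and $\phi$ is canonically its Haar state.
\end{tw}

\begin{proof}
The algebra $\Blg$ is a $C^*$-algebra with unit $p$, and $\pi$ is a unital
completely positive map onto $\Blg$, equal to the identity on $\Blg$. By
\eqref{supp}, $h_\Blg\circ\pi=\phi$. Lemma \ref{group} gives
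$\Com(p)(p\ot p)=p\ot p=(p\ot p)\Com(p)$, so that
\[ \Com_\Blg(\pi(a))=(p\ot p)\Com(p)\Com(a)\Com(p)(p\ot p)=(\pi\ot\pi)\Com(a),
   \qquad a\in\Alg. \]
We check the four conditions of Definition \ref{hyper}.

(i) The map $\Com_\Blg$ is completely positive, hence $^*$-preserving. It is
coassociative because $\Com$ is coassociative and the surjection $\pi$ intertwines
the two maps.

(ii) As $\Cou(p)=1$, the functional $\Cou_\Blg$ is a character and
$\Cou_\Blg\circ\pi=\Cou$. For $b\in\Blg$ we get
$(\Cou_\Blg\ot\id)\Com_\Blg(b)=(\Cou\ot\pi)\Com(b)=\pi(b)=b$, and likewise on the
other side.

(iii) The state $h_\Blg$ is faithful by \eqref{supp}. For $b\in\Blg$, formulas
\eqref{inv} and \eqref{mirror} give
\[ (\id\ot h_\Blg)\Com_\Blg(b)=pR(b)p=\phi(b)p,\qquad
   (h_\Blg\ot\id)\Com_\Blg(b)=pL(b)p=\phi(b)p. \]

(iv) By Lemma \ref{anti}, $S_\Blg$ is an antimultiplicative bijection of $\Blg$
and $\pi\circ S=S\circ\pi$. Let $a,b\in\Blg$. By \eqref{S},
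\begin{equation}\label{hopf}
\sum S(a_{(1)})R(a_{(2)}b)=\sum S(a_{(1)})a_{(2)}b_{(1)}\,\phi(a_{(3)}b_{(2)})
=\sum b_{(1)}\,\phi(ab_{(2)}).
\end{equation}
Multiply by $p$ on both sides and use $R(a_{(2)}b)p=\phi(a_{(2)}b)p$, which is
\eqref{inv}. The result is
\[ S\Big(\sum\pi(a_{(1)})\,\phi(a_{(2)}b)\Big)
   =\sum\pi(b_{(1)})\,\phi(ab_{(2)}). \]
This is the required identity, since $\phi(cb)=\phi(\pi(c)b)$ and
$\phi(ac)=\phi(a\pi(c))$ for all $c\in\Alg$, by \eqref{supp} and $pb=b$, $ap=a$.

Finally, let $(\Clg,\sigma)$ be a quantum subhypergroup with
$\phi=h_\Clg\circ\sigma$. The faithful state $h_\Clg$ vanishes on the positive
element $\sigma(1-p)$, so $\sigma(1-p)=0$. If $\omega$ is a state on $\Clg$, then
$\omega\circ\sigma$ is a state vanishing on $1-p$, and the Cauchy--Schwarz
inequality gives $\omega(\sigma(pap))=\omega(\sigma(a))$ for all $a\in\Alg$. States
separate the points of $\Clg$, so $\sigma=\theta\circ\pi$ with
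$\theta=\sigma|_\Blg$. The map $\theta$ is unique because $\pi$ is onto.
\end{proof}

Being the restriction of $\sigma=\sigma\circ\pi$, the map $\theta$ is moreover a
unital completely positive surjection intertwining the coproducts.

The formula for $\phi$ from which the proof in \cite{FS1} starts is now a
by-product. So is the criterion for $\phi$ to come from a quantum subgroup (see
Corollary 4.2 and Theorem 4.5 of that paper).

\begin{cor}\label{formula}
In the situation of Theorem \ref{main}, $\phi(a)=h(pap)/h(p)$ for all $a\in\Alg$.
The state $\phi$ equals $h_\Clg\circ\sigma$ for some quantum subgroup
$(\Clg,\sigma)$ precisely when $p$ is central.
\end{cor}

\begin{proof}
By \eqref{supp}, Lemma \ref{group} and \eqref{inv},
\begin{align*}
R(pap)&=(\id\ot\phi)\big((1\ot p)\Com(pap)(1\ot p)\big)\\
&=(\id\ot\phi)\big((p\ot p)\Com(a)(p\ot p)\big)=pR(a)p=\phi(a)p.
\end{align*}
Applying $h$ gives the formula.

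If $p$ is central, then $\pi$ and $\Com_\Blg$ are $^*$-homomorphisms, and applying
$\pi$ to \eqref{S} shows that $\Blg$ is a Hopf $^*$-algebra. So $(\Blg,\pi)$ is a
quantum subgroup. Conversely, let $\phi=h_\Clg\circ\sigma$ with $\sigma$ a
$^*$-homomorphism. Since $h_\Clg$ is faithful, \eqref{supp} shows that
$\{a\in\Alg:ap=0\}$ is the kernel of $\sigma$, and so a two-sided ideal. Thus
$(1-p)ap=0$ for all $a\in\Alg$. Taking adjoints we see that $p$ is central.
\end{proof}

\section{Examples}\label{examples}

We end with the two classical families, treated also in \cite[Section 6]{FS1}.

\subsection*{Function algebras}
Let $\Alg=C(G)$ for a finite group $G$. Then $\phi$ is a probability measure and
$p$ is the indicator function of its support $H$. Lemma \ref{group} says that for
$t\in H$ one has $st\in H$ exactly when $s\in H$, so $H$ is a subgroup. By
Corollary \ref{formula}, $\phi$ is the uniform measure on $H$. This is the
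Kawada--It\^o theorem for finite groups.

\subsection*{Group algebras}
Let $\Alg=C^*(\Gamma)$ for a finite group $\Gamma$, with
$\Com(\lambda_g)=\lambda_g\ot\lambda_g$. Idempotency means that
$g\mapsto\phi(\lambda_g)$ is the indicator function of a set $\Lambda$. By
\eqref{supp} applied to $\lambda_g-1$, an element $g$ lies in $\Lambda$ exactly
when $\lambda_gp=p$. So $\Lambda$ is a subgroup. The density of $\phi$ with respect
to the canonical trace is $\sum_{g\in\Lambda}\lambda_g$, whence
$p=|\Lambda|^{-1}\sum_{g\in\Lambda}\lambda_g$. The hypergroup $\Blg$ is the Hecke
algebra of the pair $(\Gamma,\Lambda)$, with
$\Com_\Blg(p\lambda_gp)=p\lambda_gp\ot p\lambda_gp$. By Corollary \ref{formula},
$\phi$ comes from a quantum subgroup precisely when $\Lambda$ is normal.

\end{document}
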